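# Squeezing both modes halves the threshold of direct quantum transduction and removes its rate limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-photon drive on the microwave mode of an electro-optic transducer cancels the reflection of one quadrature, but the resulting gain is fragile against intrinsic loss. We determine what such drives can achieve in a lossy device. Driving the optical mode as well matches both quadratures at arbitrarily small cooperativity. With vacuum baths, the performance is then governed by the intrinsic cooperativity $C_0$, which is computed from the intrinsic losses alone. For $C_0\le4$ the quantum capacity vanishes for all drives, whatever their time dependence. For $C_0>4$ static drives give a positive capacity, and the capacity per unit time can be made arbitrarily large at fixed coupling, with no squeezed input and no classical channel. A single drive, or entanglement assistance at the receiver alone, requires $C_0>8$. At any temperature, we also obtain the minimum added noise and the asymptotically exact trade-off between noise and bandwidth.

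---

*Introduction.*—A direct quantum transducer converts a signal between optical and microwave frequencies in one pass, without measurement or classical communication. The standard device couples two resonators through a beam splitter interaction of strength $g$ [1]. It has positive quantum capacity only if its efficiency exceeds one half. Its rate is also tied to the coupling: even without loss, the best known passive chains carry about $5g$ qubits per unit time [2].

Zhong, Xu, Clerk, Tang and Jiang [3] showed that a two-photon drive on the microwave mode can remove the reflection of one quadrature. Without intrinsic loss this half matching, studied earlier in Ref. [4], gives infinite capacity. With loss, they found a weaker enhancement numerically, and they proposed an optical drive as an extension. Later direct schemes feed the receiving port with entangled [5,6] or non-Gaussian [7] states. Other approaches use a classical channel [8,9] or several passes [4], and lie outside the direct setting.

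In this paper we solve the threshold problem for single-mode drives in the presence of intrinsic loss. The direct schemes above leave the sending mode undriven. We show that none of them can work at $C_0\le8$, which is already the threshold of an optimally coupled passive device, and that their rates are bounded. Driving both modes lowers the threshold to $4$ and removes the bound on the rate. No further choice of single-mode drives lowers the threshold again.

Several ingredients are known. Parametric drives have been applied to optomechanical transducers to suppress counter-rotating noise [10], and squeezing is a standard way to amplify a coupling [11]. Our broadband decoder adapts the noise cancellation of Shi and Zhuang [5], with the driven resonator itself supplying the correlated fields. To turn noise bounds into a sharp capacity threshold, we use the recent theorem that every single-mode Gaussian channel that is not antidegradable has positive capacity [12].

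*The model.*—Let $\hat a_o=\hat a$ and $\hat a_e=\hat b$ be the optical and microwave modes. In the rotating frame,

$$
\hat H/\hbar=g(\hat a^\dagger\hat b+\hat a\hat b^\dagger)+\sum_{j=o,e}\Big[\Delta_j\hat a_j^\dagger\hat a_j+\nu_j\big(e^{-i\theta_j}\hat a_j^{\dagger2}+e^{i\theta_j}\hat a_j^2\big)\Big].\tag{1}
$$

Reference [3] is the case $\nu_o=0$. Mode $j$ couples to its port at rate $\kappa_{j,c}$ and to an inaccessible bath $\hat f_j$ at rate $\gamma_j$. The bath has thermal occupation $n_j$. We write

$$
\kappa_j=\kappa_{j,c}+\gamma_j,\qquad \zeta_j=1-\epsilon_j=\kappa_{j,c}/\kappa_j,\qquad m_j=2n_j+1 .
$$

With $\bar\jmath$ denoting the other mode, the Langevin equations are

$$
\dot{\hat a}_j=-\big(\tfrac{\kappa_j}2+i\Delta_j\big)\hat a_j-2i\nu_je^{-i\theta_j}\hat a_j^\dagger-ig\hat a_{\bar\jmath}+\sqrt{\kappa_{j,c}}\,\hat a_{j,\rm in}+\sqrt{\gamma_j}\,\hat f_j ,\tag{2}
$$

and $\hat b_{\rm out}=\sqrt{\kappa_{e,c}}\,\hat b-\hat b_{\rm in}$.

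The signal enters through $\hat a_{\rm in}$ and the reflected optical field is discarded. The field $\hat b_{\rm in}$ is vacuum or thermal unless stated otherwise. As in any capacity statement, encoding and decoding are unrestricted. Exchanging the labels $o$ and $e$ gives the reverse conversion.

The usual cooperativity $C_g=4g^2/\kappa_o\kappa_e$ depends on the port couplings, which are design choices. The quantities fixed by the pump and the materials are

$$
C_0=\frac{4g^2}{\gamma_o\gamma_e}=\frac{C_g}{\epsilon_o\epsilon_e},\qquad N_*=2\sqrt{\frac{m_om_e}{C_0}} .\tag{3}
$$

Without drives, the couplings $\kappa_{j,c}=\gamma_j\sqrt{1+C_0}$ give the efficiency $(\sqrt{1+C_0}-1)/(\sqrt{1+C_0}+1)$. This exceeds one half for $C_0>8$.

A single-mode channel maps covariance matrices as $V\to TVT^{\rm T}+Y$, with $V=\mathbb 1$ for vacuum. Its transmissivity and input-referred noise are

$$
\eta=\det T,\qquad N=\sqrt{\det Y}/\eta ,\tag{4}
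$$

with $N=\infty$ if $\eta\le0$. Its capacity is positive exactly when $N<1$ (Sec. A).

*Full impedance matching.*—Take resonant drives with $\Delta_j=0$ and $\theta_o=-\theta_e=\pi/2$. Define $\mu_j=4\nu_j/\kappa_j$ and $\lambda=2\zeta_e-1$. The two quadratures decouple, and their reflection amplitudes at the microwave port are

$$
\rho_\pm=\frac{(\lambda\mp\mu_e)(1\pm\mu_o)-C_g}{(1\pm\mu_o)(1\pm\mu_e)+C_g}.\tag{5}
$$

One drive can cancel one of them. Two drives cancel both.

**Result 1.** *Let $0<C_g\le\lambda$, and set*

$$
\mu_o=\sqrt{1-C_g/\lambda},\qquad \mu_e=\lambda\mu_o .\tag{6}
$$

*The transducer is stable and $\rho_+=\rho_-=0$. Its zero-frequency channel has*

$$
\eta=\frac{\lambda\zeta_o}{\zeta_e},\qquad
N^2=\frac{N_*^2+(m_o\epsilon_o-m_e\epsilon_e/\lambda)^2}{\zeta_o^2}.\tag{7}
$$

The derivation is in Sec. B. Without intrinsic loss, the channel is a unitary squeezer for every $0<C_g\le1$, so a finite squeezing operation recovers the input exactly. A half-matched channel achieves this only in the limit of infinitely squeezed encoding and decoding [3].

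With loss, choose the couplings so that $m_o\epsilon_o=m_e\epsilon_e/\lambda$. Then $N=N_*/\zeta_o$. Increasing both couplings at fixed $C_0$ gives $\eta\to1$ and $N\to N_*$, while $C_g=C_0\epsilon_o\epsilon_e$ tends to zero. The capacity is therefore positive whenever $C_0>4m_om_e$.

*The threshold.*—Could detuned, pulsed or modulated drives do better? The answer follows from one observation: single-mode squeezing does not change the commutator carried by a mode. The commutator of the converted signal must all pass through the beam splitter coupling, and that flow is bounded by the noise of the two baths.

**Result 2.** *Let $\Delta_j,\nu_j,\theta_j$ and $\kappa_{j,c}$ be arbitrary bounded, piecewise continuous functions of time, with the cavities initially in vacuum. Let $\zeta_o$ be the supremum of the optical extraction ratio.*

*(a) Every single output mode has $N\ge N_*/\zeta_o$.*

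*(b) The quantum capacity is zero, for arbitrary multimode encoding and decoding, if*

$$
\zeta_o^2C_0\le4\Lambda^2,\qquad \Lambda=\sqrt{(n_o+1)(n_e+1)}+\sqrt{n_on_e}.\tag{8}
$$

*(c) If $\nu_o\equiv0$ or $\nu_e\equiv0$, the capacity is zero for $C_0\le8$.*

*Parts (a) and (b), and the case $\nu_o\equiv0$ of (c), also hold when $\hat b_{\rm in}$ is in any Gaussian state, possibly entangled with an ancilla of the receiver.*

The proof is in Sec. C. Result 1 attains the bound in (a), so $N_*$ is the infimum of the noise at every temperature. When $n_o=n_e=n$ we have $\Lambda=2n+1$, and the two results meet:

$$
\boxed{\ \text{positive capacity is achievable}\iff C_0>4(2n+1)^2 .\ }\tag{9}
$$

At zero temperature, part (c) shows that the gain of a single drive could also be had by redesigning the couplings of a passive device, as far as the threshold is concerned. The second drive halves that threshold.

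At fixed couplings the improvement can be much larger. The table evaluates our formulas for vacuum baths and $\zeta_o=0.95$, $\zeta_e=0.99$, the values of Fig. 2(d) in Ref. [3].

| Scheme | Condition for positive capacity |
|---|---|
| No drive, zero frequency | needs $C_g>0.187$ |
| Resonant microwave drive [3], zero frequency (Sec. B) | needs $C_g>0.11$ |
| Any assistance on the microwave side only [3,5–7] (Sec. F) | needs $C_g>0.011$ |
| Two resonant drives, Eq. (7) | $C_g=0.00222$ suffices |
| Arbitrary single-mode drives, Eq. (8) | needs $C_g>0.002216$ |

The static design of Eq. (6) lowers the threshold of the resonant scheme of Ref. [3] about fiftyfold. It is within $0.2\%$ of the best possible value.

*Bogoliubov modes and broadband transduction.*—Static drives mix the sidebands $\pm\omega$. For $\omega\ne0$, let $N(\omega)$ be the infimum of the noise over output modes of the form

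$$
\alpha\,\hat b_{\rm out}[\omega]+\beta\,\hat b_{\rm out}[-\omega]^\dagger,\qquad |\alpha|^2-|\beta|^2=1 .
$$

Let $B(\bar N)$ be the measure of the set where $N(\omega)<\bar N$. Thus $B(1)$ is the bandwidth over which these modes carry quantum information. Following Ref. [2], the capacity per unit time $R$ is the integral of the capacities of the independent frequency channels, with measure $d\omega/2\pi$.

**Result 3.** *(a) For all stable static drives and all nonzero $\omega,\omega'$,*

$$
N(\omega)N(\omega')\ge\frac{N_*^2}{\zeta_o^2}\Big[1+\frac{(\omega-\omega')^2}{\kappa_o^2}\Big].\tag{10}
$$

*Hence, for $\bar N\ge N_*/\zeta_o$,*

$$
B(\bar N)\le\kappa_o\sqrt{\zeta_o^2\bar N^2/N_*^2-1}.\tag{11}
$$

*(b) Fix $g$, $\gamma_j$, $n_j$ and $\bar N>N_*$. There are stable static designs with $\kappa_o\to\infty$ for which the ratio of the two sides of Eq. (11) tends to one.*

*(c) If $C_0>4m_om_e$, there are such designs with $\liminf R/\kappa_o>0$. If $C_0>e^2m_om_e$, they satisfy*

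$$
\liminf\frac R{\kappa_o}\ge\frac{\sqrt2}{\pi\ln2}\,(U-\arctan U),\qquad U^2=\frac2{eN_*}-1 .\tag{12}
$$

The proofs are in Secs. D and E. The designs detune both drives so that the two Bogoliubov modes have a common frequency $\omega_s$ and a common squeezing $r$. Their coupling is $g\cosh2r$, and both bath noises grow by the same factor $\cosh2r$. If the linewidths are scaled by this factor too, the noise stays fixed while the bandwidth grows.

The drive also amplifies the noise of the microwave port. Reference [3] cancels this noise with a squeezed reservoir. None is needed here, because the amplified noise near $+\omega_s$ is correlated with the field near $-\omega_s$. That field is simply reflected, and the receiver subtracts it.

Combining Results 2 and 3 for $n_o=n_e=n$ gives a dichotomy. With the supremum taken over drives and port couplings at fixed $g$ and $\gamma_j$,

$$
\sup R=\begin{cases}0,&C_0\le4(2n+1)^2,\\ \infty,&C_0>4(2n+1)^2.\end{cases}\tag{13}
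$$

In contrast, a static undriven optical mode forces $R<2g^2/(\pi\gamma_e\ln2)$, for any linewidths and any state injected by the receiver (Sec. F).

*Discussion.*—The divergence in Eq. (13) survives intrinsic loss, unlike the divergence obtained from half matching. It is a statement about the standard model of Eq. (2). In a real device, the linewidths and the detuning $\omega_s\cosh2r$ must stay well below the carrier frequencies, and this limits $r$. Operation near the threshold is also demanding. In the table, $\mu_o$ is about $0.1\%$ below the oscillation threshold of the uncoupled optical cavity. For $4<C_0/m_om_e\le e^2$, our positivity statements rely on the non-Gaussian codes of Ref. [12], whose rates may be very small.

Our converses do not cover schemes that measure or recycle the reflected optical field, or that use classical communication. Such schemes can work at lower cooperativity. Within the direct setting, two questions remain open. One is the exact value of $R$ at finite linewidth. The other is whether multimode codes can transmit in the window $4\Lambda^2<C_0\le4m_om_e$, which exists only for $n_o\ne n_e$.

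---

## Supplemental material

### A—Gaussian channels and a cloning criterion

We use three known facts.

1. A single-mode Gaussian channel is antidegradable if and only if $\sqrt{\det Y}\ge\det T$ [13]. Its quantum capacity $Q$ vanishes if and only if it is antidegradable (Ref. [12], Theorem 5, which also credits other recent proofs). Hence $Q>0$ if and only if $N<1$.
2. The additive noise channel $T=\mathbb 1$, $Y=y\mathbb 1$ has capacity $q(y)\ge\log_2(2/ey)$ [14]. The function $q$ is nonincreasing by data processing, and it is positive for $y<1$ by fact 1.
3. The pure-loss channel has capacity $\max\{0,\log_2[\eta/(1-\eta)]\}$ [15].

A channel with $0<N<\infty$ is unitarily equivalent to $T=\sqrt\eta\,\mathbb 1$, $Y=\eta N\mathbb 1$. Following it with a quantum-limited amplifier or attenuator of gain $1/\eta$ gives an additive noise channel. Therefore

$$
Q\ge q\big(N+|1-1/\eta|\big).\tag{A1}
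$$

For many modes we use a form of the Gaussian extendibility criterion [13]. Real parts, imaginary parts and complex conjugates ($^*$) of matrices are taken entrywise. Suppose that the quadratures of $k$ output modes are $\hat O_\mu=\hat s_\mu+\hat\xi_\mu$, with $\mu=1,\dots,2k$. Here $\hat s_\mu$ is linear in the input, $\hat\xi_\mu$ is independent centered Gaussian noise, and

$$
[\hat s_\mu,\hat s_\nu]=2i\,{\rm Im}\,S_{\mu\nu},\qquad\langle\hat\xi_\mu\hat\xi_\nu\rangle=K_{\mu\nu}.
$$

**Cloning criterion.** *If a Hermitian matrix $W$ satisfies ${\rm Im}\,W={\rm Im}\,S$ and $-K\le W\le K$, then $Q=0$.*

*Proof.* The matrices $K_\pm=(K\mp W)/2$ are positive semidefinite, so $K_\pm=M_\pm^\dagger M_\pm$. Take independent vacuum modes $\hat c_{\pm,l}$ and define

$$
\hat\xi^\pm_\mu=\sum_l\big[(M_\pm)^*_{l\mu}\hat c_{\pm,l}+{\rm h.c.}\big].
$$

These operators have correlation matrices $K_\pm$. Put

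$$
\hat O^{(1)}=\hat s+\hat\xi^++\hat\xi^-,\qquad\hat O^{(2)}=\hat s+\hat\xi^+-\hat\xi^- .
$$

Each set has noise matrix $K_++K_-=K$, so each reproduces the channel. Their mutual commutator is

$$
2i\,{\rm Im}(S+K_+-K_-)=2i\,{\rm Im}(S-W)=0 .
$$

Two separate receivers can thus both obtain the channel output. The channel is antidegradable and $Q=0$. ∎

### B—The transduction channel with two resonant drives

Set $\Delta_j=0$ and $\theta_o=-\theta_e=\pi/2$. Replace $\hat b$ by $i\hat b$, and likewise for its input and output fields. Let $q_j$ denote the $x$ quadratures for the upper sign and the $p$ quadratures for the lower sign. With $\alpha_\pm=1\pm\mu_o$ and $\beta_\pm=1\pm\mu_e$, Eq. (2) becomes

$$
\begin{aligned}
\dot q_o&=-\tfrac{\kappa_o}2\alpha_\pm q_o-gq_e+\sqrt{\kappa_{o,c}}\,q_{o,\rm in}+\sqrt{\gamma_o}\,f_o,\\
\dot q_e&=-\tfrac{\kappa_e}2\beta_\pm q_e+gq_o+\sqrt{\kappa_{e,c}}\,q_{e,\rm in}+\sqrt{\gamma_e}\,f_e .
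\end{aligned}
$$

Here $f_j$ is the corresponding bath quadrature, of variance $m_j$. For $|\mu_j|<1$ both drift matrices have negative trace and positive determinant, so the system is stable. At zero frequency, with $D_\pm=\alpha_\pm\beta_\pm+C_g$,

$$
q_{e,\rm out}=\frac{2\sqrt{C_g\zeta_o\zeta_e}}{D_\pm}\left[q_{o,\rm in}+\sqrt{\frac{\epsilon_o}{\zeta_o}}\,f_o+\alpha_\pm\sqrt{\frac{\epsilon_e}{C_g\zeta_o}}\,f_e\right]+\Big(\frac{2\zeta_e\alpha_\pm}{D_\pm}-1\Big)q_{e,\rm in}.\tag{B1}
$$

The last coefficient is Eq. (5). Its numerator equals

$$
\lambda-\mu_o\mu_e-C_g\pm(\lambda\mu_o-\mu_e),
$$

which vanishes for both signs under Eq. (6). In that case $|\mu_j|<1$, and

$$
D_\pm=2\zeta_e\alpha_\pm,\qquad\alpha_+\alpha_-=C_g/\lambda,\qquad\alpha_+^2+\alpha_-^2=4-2C_g/\lambda .
$$

The product of the two signal coefficients is $\eta=\lambda\zeta_o/\zeta_e$. The product of the two input-referred noise variances gives

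$$
\begin{aligned}
\zeta_o^2N^2&=\prod_\pm\Big(m_o\epsilon_o+\frac{m_e\epsilon_e\alpha_\pm^2}{C_g}\Big)\\
&=m_o^2\epsilon_o^2+m_om_e\epsilon_o\epsilon_e\Big(\frac4{C_g}-\frac2\lambda\Big)+\frac{m_e^2\epsilon_e^2}{\lambda^2}.
\end{aligned}
$$

This is Eq. (7), and Result 1 follows. Without loss, the signal coefficients are $\sqrt{C_g}/(1\pm\mu_o)$. Their product is one, so the channel is a unitary squeezer.

For comparison, take $\mu_o=0$ and vacuum noise, as in Ref. [3]. Define $E=\epsilon_e+C_g\epsilon_o$ and $d_\pm=(\lambda-C_g\mp\mu_e)/(2\sqrt{\zeta_e})$. Then Eq. (B1) gives

$$
C_g^2\zeta_o^2N^2=(E+d_+^2)(E+d_-^2)\ge E(d_++d_-)^2=\frac{E(\lambda-C_g)^2}{\zeta_e}.
$$

The resulting lower bound on $N$ decreases with $C_g$ for $C_g<\lambda$. For the parameters of the table it is $1.04$ at $C_g=0.11$, which gives the second row.

### C—The converse for time-dependent drives

Run the transducer from $t=0$ to any finite $t_f$, and consider any $k$ output modes. Since $k$ is arbitrary, this covers multimode decoding. Their quadratures are

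$$
\hat O_\mu=\int dt\,(h_\mu^*\hat b_{\rm out}+{\rm h.c.}),
$$

and we collect the $2k$ functions $h_\mu$ in a row vector $h(t)$. Define row vectors $u_o(t)$ and $u_e(t)$ by $u_j(t_f)=0$ and the adjoint equations

$$
\dot u_j=\big(\tfrac{\kappa_j}2-i\Delta_j\big)u_j+2i\nu_je^{-i\theta_j}u_j^*-igu_{\bar\jmath}-\delta_{je}\sqrt{\kappa_{e,c}}\,h .\tag{C1}
$$

Differentiate $\sum_j(u_j^*\hat a_j+{\rm h.c.})$ using Eqs. (2) and (C1), and integrate over time. With $w=\sqrt{\kappa_{e,c}}\,u_e-h$, the result is

$$
\hat O=\int dt\Big[\sqrt{\kappa_{o,c}}\,u_o^*\hat a_{\rm in}+\sum_j\sqrt{\gamma_j}\,u_j^*\hat f_j+w^*\hat b_{\rm in}\Big]+\sum_ju_j^*(0)\hat a_j(0)+{\rm h.c.}
$$

Introduce the positive semidefinite $2k\times2k$ matrices

$$
\begin{aligned}
S&=\int\kappa_{o,c}\,u_o^\dagger u_o\,dt,& L_j&=\int\gamma_j\,u_j^\dagger u_j\,dt,\\
Z&=u_o^\dagger(0)u_o(0),& P&=u_e^\dagger(0)u_e(0)+\int w^\dagger w\,dt .
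\end{aligned}
$$

The signal commutator is $2i\,{\rm Im}\,S$, and the noise matrix is

$$
K=\sum_j\big[(n_j+1)L_j+n_jL_j^*\big]+K_0 .\tag{C2}
$$

For a vacuum or thermal port, $K_0\ge P+Z$. If the port is fed with another Gaussian state and $\hat O$ includes the receiver's ancilla, only $K_0$ changes. It remains positive semidefinite.

Define the Hermitian matrix $F(t)=ig(u_o^\dagger u_e-u_e^\dagger u_o)$. Equation (C1) gives the balance equations

$$
\frac d{dt}(u_o^\dagger u_o)=\kappa_ou_o^\dagger u_o-F+X_o,\tag{C3}
$$

$$
\frac d{dt}(u_e^\dagger u_e)=\gamma_eu_e^\dagger u_e+w^\dagger w-h^\dagger h+F+X_e ,\tag{C4}
$$

where $X_j=2i\nu_je^{-i\theta_j}u_j^\dagger u_j^*+{\rm h.c.}$ The matrix $u_j^\dagger u_j^*$ is symmetric, so $X_j$ is real. The drives therefore drop out of the imaginary parts.

For any $x_o,x_e\ge0$, put $v=\sqrt{x_o\gamma_o}\,u_o\mp i\sqrt{x_e\gamma_e}\,u_e$. Expanding $v^\dagger v\ge0$ yields

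$$
\pm\sqrt{x_ox_e}\,F\le\frac{\sqrt{C_0}}2\big(x_o\gamma_ou_o^\dagger u_o+x_e\gamma_eu_e^\dagger u_e\big).\tag{C5}
$$

Let $p(t)$ solve $\dot p=\kappa_{o,c}-\kappa_op$ with $p(0)=0$, so that $0\le p\le\zeta_o$. Put $J=\int pF\,dt$. The matrix $p\,u_o^\dagger u_o$ vanishes at both ends of the interval. Integrating the imaginary part of its derivative with Eq. (C3), and then using Eq. (C5), gives

$$
{\rm Im}\,S={\rm Im}\,J,\qquad\pm\sqrt{x_ox_e}\,J\le\frac{\zeta_o\sqrt{C_0}}2\,(x_oL_o+x_eL_e).\tag{C6}
$$

*Proof of Result 2(a).* For one mode, $\eta={\rm Im}\,S_{12}$ and $Y={\rm Re}\,K\ge{\rm Re}(m_oL_o+m_eL_e)$. Take $x_j=m_j$ in Eq. (C6). Add the inequality with the upper sign to the complex conjugate of the one with the lower sign. This gives

$$
i\sqrt{m_om_e}\;{\rm Im}\,S\le\frac{\zeta_o\sqrt{C_0}}2\,Y .
$$

The difference of the two sides has nonnegative determinant. Hence $m_om_e\eta^2\le(\zeta_o^2C_0/4)\det Y$, which is $N\ge N_*/\zeta_o$.

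*Proof of Result 2(b).* Choose

$$
W=\frac{\sqrt{(n_o+1)(n_e+1)}\,J-\sqrt{n_on_e}\,J^*}{\Lambda}.
$$

Then ${\rm Im}\,W={\rm Im}\,J={\rm Im}\,S$. Apply Eq. (C6) with $x_j=n_j+1$, and its complex conjugate with $x_j=n_j$. By Eq. (C2),

$$
\pm W\le\frac{\zeta_o\sqrt{C_0}}{2\Lambda}\,K .
$$

The cloning criterion applies whenever Eq. (8) holds.

*Proof of Result 2(c).* Choose $W=\int F\,dt-L_o-Z$. Integrating Eq. (C3) gives $W=S+\int X_o\,dt$, so ${\rm Im}\,W={\rm Im}\,S$. For $C_0\le8$, Eq. (C5) with $(x_o,x_e)=(2,1)$ gives $\int F\,dt\le2L_o+L_e$. Hence $W\le L_o+L_e\le K$. It remains to show $W\ge-K$.

- If $\nu_o\equiv0$, then $W=S\ge0$.
- If $\nu_e\equiv0$, integrating Eq. (C4) gives $\int F\,dt=\int h^\dagger h\,dt-L_e-P$. Hence $W\ge-(L_o+L_e+P+Z)\ge-K$.

In both cases the cloning criterion applies. Only the second case uses more than $K_0\ge0$, which proves the final statement of Result 2. ∎

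### D—The noise–bandwidth inequality

For static drives, write $\mathbf a=(\hat a[\omega],\hat a[-\omega]^\dagger)^{\rm T}$, and similarly for the other fields. With $\sigma={\rm diag}(1,-1)$, the optical equation is

$$
\big(\tfrac{\kappa_o}2-i\omega+i\sigma M\big)\mathbf a+ig\sigma\mathbf b=\sqrt{\kappa_{o,c}}\,\mathbf a_{\rm in}+\sqrt{\gamma_o}\,\mathbf f_o,
$$

where

$$
M=\begin{pmatrix}\Delta_o&2\nu_oe^{-i\theta_o}\\2\nu_oe^{i\theta_o}&\Delta_o\end{pmatrix}
$$

is Hermitian. The microwave equation has the same form, with the labels exchanged.

Solving the two equations expresses any output mode at frequency $\omega$ as

$$
x^\dagger\big(\sqrt{\kappa_{o,c}}\,\mathbf a_{\rm in}+\sqrt{\gamma_o}\,\mathbf f_o\big)+\sqrt{\gamma_e}\,v^\dagger\mathbf f_e+(\text{terms in }\mathbf b_{\rm in}),\qquad x,v\in\mathbb C^2 .
$$

The row vector $(x^\dagger,v^\dagger)$ is the combination of the two equations in which $\mathbf a$ cancels. Thus

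$$
x^\dagger\big(\tfrac{\kappa_o}2-i\omega+i\sigma M\big)+igv^\dagger\sigma=0 .\tag{D1}
$$

The resulting channel is phase insensitive, with $Y=y\mathbb 1$ and

$$
\eta=\kappa_{o,c}\,x^\dagger\sigma x,\qquad y\ge m_o\gamma_o|x|^2+m_e\gamma_e|v|^2 .
$$

Take a second mode at frequency $\omega'$, described by primed quantities, and assume $\eta,\eta'>0$. Multiply Eq. (D1) on the right by $\sigma x'$. Multiply the adjoint of its primed version on the left by $x^\dagger\sigma$. In the sum, the matrix $M$ cancels:

$$
[\kappa_o-i(\omega-\omega')]\,x^\dagger\sigma x'=ig\,(x^\dagger v'-v^\dagger x').\tag{D2}
$$

On the left, the reversed Cauchy–Schwarz inequality gives

$$
|x^\dagger\sigma x'|\ge|x_1x_1'|-|x_2x_2'|\ge\sqrt{\eta\eta'}/\kappa_{o,c}.
$$

On the right, the ordinary one gives

$$
g\,(|x||v'|+|v||x'|)\le\frac{g\sqrt{yy'}}{\sqrt{m_om_e\gamma_o\gamma_e}}=\frac{\sqrt{yy'}}{N_*}.
$$

Inserting both bounds in Eq. (D2) proves Eq. (10). Any two frequencies with noise below $\bar N$ therefore differ by less than the right side of Eq. (11). This proves Result 3(a). ∎

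### E—The Bogoliubov transducer

Let $G=\cosh2r$, and choose

$$
\theta_j=0,\qquad\Delta_j=\omega_sG,\qquad2\nu_j=\omega_s\sinh2r,\qquad\kappa_o=\kappa_e=\kappa=\frac{2m_o\gamma_oG}{\bar N}.\tag{E1}
$$

We take $r$ large enough that $\kappa>\gamma_j$. Define $\hat A=\cosh r\,\hat a+\sinh r\,\hat a^\dagger$. Define $\hat B$ from $\hat b$, and $\hat F_j$ from $\hat f_j$, in the same way, and likewise for the port fields. Up to a constant,

$$
\hat H/\hbar=\omega_s(\hat A^\dagger\hat A+\hat B^\dagger\hat B)+gG(\hat A^\dagger\hat B+{\rm h.c.})-g\sinh2r\,(\hat A\hat B+{\rm h.c.}).
$$

The damping terms and input–output relations keep their form. Each bath field $\hat F_j$ has symmetrized noise $m_jG$.

For $\omega_s>ge^{2r}$ the Hamiltonian is positive definite, so its flow has imaginary eigenvalues. Equal damping shifts all of them by $-\kappa/2$. The design is therefore stable.

Fix $r$, put $\omega=\omega_s+\delta$, and restrict to $|\delta|\le x_0\kappa$ for a fixed $x_0$ large enough to contain the bands considered below. In the $4\times4$ frequency-domain equations, the block of $(\hat A^\dagger,\hat B^\dagger)$ is $-2i\omega_s\mathbb 1+O(1)$. All other blocks are independent of $\omega_s$. Block inversion gives the following relations, with errors $O(1/\omega_s)$ uniform in $\delta$:

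$$
\begin{aligned}
\hat B_{\rm out}[\omega]&=\tau\hat A_{\rm in}[\omega]+\rho\hat B_{\rm in}[\omega]+\frac{\sqrt{\kappa_{e,c}}}D\Big(-igG\sqrt{\gamma_o}\,\hat F_o[\omega]+d\sqrt{\gamma_e}\,\hat F_e[\omega]\Big),\\
\hat B_{\rm out}[-\omega]&=-\hat B_{\rm in}[-\omega].
\end{aligned}
$$

Here

$$
d=\frac\kappa2-i\delta,\qquad D=d^2+g^2G^2,\qquad\tau=-\frac{igG\sqrt{\kappa_{o,c}\kappa_{e,c}}}D,\qquad\rho=\frac{\kappa_{e,c}\,d}D-1 .
$$

The receiver selects the normalized mode

$$
\hat o=\frac{\hat B_{\rm out}[\omega]+\rho\tanh r\,\hat B_{\rm out}[-\omega]^\dagger}{\sqrt{1-|\rho|^2\tanh^2r}} .\tag{E2}
$$

The port noise in its numerator is

$$
\rho\big(\hat B_{\rm in}[\omega]-\tanh r\,\hat B_{\rm in}[-\omega]^\dagger\big)=\frac{\rho\,\hat b_{\rm in}[\omega]}{\cosh r}.
$$

Let $m_p$ be the symmetrized noise of the microwave port, which is $1$ for vacuum. The channel to $\hat o$ then has

$$
\eta=\frac{|\tau|^2}{1-|\rho|^2\tanh^2r},\qquad
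N=\frac{m_o\gamma_oG}{\kappa_{o,c}}+\frac{m_e\gamma_e|d|^2}{g^2G\kappa_{o,c}}+\frac{m_p|\rho|^2}{|\tau|^2\cosh^2r}.\tag{E3}
$$

For each $r$, choose $\omega_s>x_0\kappa$ large enough to ensure stability and to make the corrections to Eq. (E3) smaller than $1/G$. Different values of $\delta$ then use disjoint sideband pairs, so they are independent channels.

Now let $r\to\infty$. The ratio $gG/\kappa$ is fixed, so $|\tau|$ stays bounded away from zero. Also $\gamma_j/\kappa=O(1/G)$, so $|\tau|^2+|\rho|^2=1-O(1/G)$. Uniformly in $x=\delta/\kappa\in[-x_0,x_0]$,

$$
\eta\to1,\qquad N\to\frac{\bar N}2+\frac{N_*^2}{2\bar N}(1+4x^2).\tag{E4}
$$

The limit is below $\bar N$ exactly when $2|x|<\sqrt{\bar N^2/N_*^2-1}$. Since $\zeta_o\to1$, this saturates Eq. (11) and proves Result 3(b).

For Result 3(c), set $\bar N=N_*$ in Eq. (E1). The limiting noise is then $N_*(1+2x^2)$. The monotone function $q$ is continuous almost everywhere, so Eq. (A1) and Fatou's lemma give

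$$
\liminf\frac R\kappa\ge\int\frac{dx}{2\pi}\,q\big(N_*(1+2x^2)\big).
$$

The integral is positive for $N_*<1$. For $N_*<2/e$, insert $q(y)\ge\log_2(2/ey)$, substitute $z=\sqrt2\,x$, and use

$$
\int_{-U}^U\ln\frac{1+U^2}{1+z^2}\,dz=4(U-\arctan U).
$$

This gives Eq. (12). ∎

### F—Transducers with an undriven optical mode

Let $\nu_o=0$, with constant $\Delta_o$ and $\kappa_o$. Put $\delta=\omega-\Delta_o$ and $\chi=(\kappa_o/2-i\delta)^{-1}$. After $\hat a$ is eliminated, the signal and both baths enter the microwave equation only through

$$
\hat\phi=-ig\chi\big(\sqrt{\kappa_{o,c}}\,\hat a_{\rm in}+\sqrt{\gamma_o}\,\hat f_o\big)+\sqrt{\gamma_e}\,\hat f_e .
$$

After normalization, $\hat\phi$ is the output of a thermal attenuator. Its transmissivity $\eta_\phi$ satisfies

$$
\frac{\eta_\phi}{1-\eta_\phi}=\frac{C_0\gamma_o\kappa_{o,c}}{C_0\gamma_o^2+\kappa_o^2+4\delta^2}.\tag{F1}
$$

The receiver's output is determined by $\hat\phi$ and by his own inputs, whether they are Gaussian or not. A thermal attenuator is pure loss followed by additive noise. By data processing, the capacity is at most that of pure loss with transmissivity $\eta_\phi$.

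The right side of Eq. (F1) exceeds one only for $|\delta|<\delta_0$, where

$$
4\delta_0^2=C_0\gamma_o(\kappa_o-2\gamma_o)-\kappa_o^2\le\frac{\gamma_o^2\,C_0(C_0-8)}4 .
$$

A nonempty band therefore requires $C_0>8$. At fixed couplings it requires $C_g(2\zeta_o-1)>\epsilon_e$, which is the third row of the table.

Finally, integration by parts gives

$$
R\le\frac1{2\pi\ln2}\int_{-\delta_0}^{\delta_0}\frac{8\delta^2\,d\delta}{C_0\gamma_o^2+\kappa_o^2+4\delta^2}\le\frac{2\delta_0}{\pi\ln2}<\frac{2g^2}{\pi\gamma_e\ln2}.
$$
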